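\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}

\title{On the OA$(5\cdot2^{22},27,2,15)$ and the existence of\\
orthogonal arrays attaining the Friedman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\varepsilon>0$ and all large $n$, the Friedman bound
$N\ge 2^n(1-n/(2t+2))$ for orthogonal arrays OA$(N,n,2,t)$ is attained whenever
its right side is an integer and $0<2t+2-n\le n^{1/8-\varepsilon}$.
The construction of Fon-Der-Flaass guarantees this only when $2t+2-n$ is at most
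about $\log_2 n$.

We also construct an OA$(5\cdot 2^{22},27,2,15)$ or, equivalently, an equitable
partition of the $27$-cube with quotient matrix $[[0,27],[5,22]]$. This answers one
of the two existence questions singled out in [D.\,S.\,Krotov, On the
OA$(1536,13,2,7)$ and related orthogonal arrays, Discrete Math. 343 (2020), 111659]
and leaves a single undecided parameter set with $n\le48$.
No proof relies on a computer.
\end{abstract}

\section{Introduction}

A basic question about orthogonal arrays is how few rows an array of given length
and strength can have \cite{HSS:OA}. For binary arrays OA$(N,n,2,t)$ of large
strength, Friedman \cite{Friedman} proved that
\begin{equation}\label{eq:F}
 N\ge 2^n\Big(1-\frac{n}{2(t+1)}\Big)=2^n\,\frac{c}{n+c},
 \qquad\mbox{where } c=2(t+1)-n;
\end{equation}
the nonbinary version is due to Bierbrauer \cite{Bierbrauer}.
For $c>0$, the arrays attaining \eqref{eq:F} are the first cells of the equitable
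partitions of the $n$-cube with quotient matrix $[[0,n],[c,n-c]]$.
We call them $\{n;c\}$-codes. In this paper, we study for which $n$ and $c$ they exist.

The main case is that of coprime $n$ and $c$, where $n+c$ must be a power of $2$.
For $c=1$, we have the Hamming codes. The first example with $c>1$ is the
OA$(1536,13,2,7)$ of Fon-Der-Flaass \cite{FDF:PerfCol}. Krotov \cite{Kro:OA13} proved
its uniqueness and later classified the OA$(2048,14,2,7)$ \cite{Kro:OA14}.
For larger parameters, even existence is poorly understood; the two smallest unknown
cases, $\{25;7\}$ and $\{27;5\}$, were posed as problems in \cite{Kro:OA13}.

To our knowledge, all previously known parameters of $\{n;c\}$-codes whose size is not a
power of $2$ come from the construction in \cite{FDF:PerfCol}; see the recent account
in \cite[Section~2.2]{GorKro}, a paper that finds new ternary arrays on the
corresponding bound. For a general odd $c$, that construction doubles $n+c$ about $c$
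times, so the length is exponential in $c$ (Proposition~\ref{p:FDF}). It needs fewer
steps when the intermediate sets can be partitioned into large subcubes, but we know of no
earlier subexponential bound valid for all $c$.

Our main result, Theorem~\ref{th:main}, makes the threshold polynomial:
if $n\ge K_\varepsilon c^{8+\varepsilon}$, then an $\{n;c\}$-code exists if and only if
$(n+c)/\gcd(n,c)$ is a power of $2$. Our second result, Theorem~\ref{th:27}, is an explicit
$\{27;5\}$-code. The resulting state of the small parameters is given in
Table~\ref{t:1}. We do not obtain a characterization for all $n$ and $c$; in
particular, the case $\{25;7\}$ stays open.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
OA & quotient matrix & existence\\ \hline
OA$(1536,13,2,7)$ & $[[0,13],[3,10]]$ & yes \cite{FDF:PerfCol}; unique \cite{Kro:OA13}\\
OA$(7\cdot2^{20},25,2,15)$ & $[[0,25],[7,18]]$ & ?\\
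OA$(5\cdot2^{22},27,2,15)$ & $[[0,27],[5,22]]$ & yes (Theorem~\ref{th:27})\\
OA$(3\cdot2^{24},29,2,15)$ & $[[0,29],[3,26]]$ & yes \cite{FDF:PerfCol}\\ \hline
\end{tabular}
\caption{The parameters with $\gcd(n,c)=1$, $c>1$, and $n\le48$ that satisfy
the necessary conditions of Proposition~\ref{p:nec}}
\label{t:1}
\end{table}

Sections~\ref{s:def} and~\ref{s:known} contain the definitions and the known facts that we
use. In Section~\ref{s:split}, we extend the splitting construction of Fon-Der-Flaass.
The $\{27;5\}$-code is constructed in Section~\ref{s:27}, and the general theorem is
proved in Section~\ref{s:main}; these two sections are independent of each other.
Section~\ref{s:concl} lists what remains open.

\section{Definitions}\label{s:def}

\begin{definition}[the $n$-cube and related notation]
The \emph{$n$-cube} $Q_n$ is the graph on $\F_2^n$ in which the neighbors of $\bar x$ are
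the words $\bar x+\bar e_i$, where the $\bar e_i$ are the words of weight $1$.
We write $\chi_C$ for the characteristic function of a set $C$ and $\chi_{\bar x}$ for
$\chi_{\{\bar x\}}$. For a statement $\mathcal P$, the number $[\mathcal P]$ is $1$ if
$\mathcal P$ holds and $0$ otherwise. For a function $\mu$ and a finite set $X$,
we put $\mu(X)=\sum_{x\in X}\mu(x)$.
\end{definition}

\begin{definition}[orthogonal arrays]
A multiset of $N$ words from $\F_2^n$ is an \emph{orthogonal array} OA$(N,n,2,t)$ if its
projection onto any $t$ coordinates contains each word of $\F_2^t$ exactly $N/2^t$ times.
\end{definition}

\begin{definition}[equitable partitions and related concepts]
A partition $(C_0,C_1)$ of the vertices of $Q_n$ is \emph{equitable} with
\emph{quotient matrix} $[[s_{00},s_{01}],[s_{10},s_{11}]]$ if the number of neighbors in
$C_j$ of a vertex from $C_i$ is always $s_{ij}$.
For integers $1\le\delta\le c$, we call $C\subseteq\F_2^n$ a \emph{$(\delta,c)$-set} if
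\begin{equation}\label{eq:dc}
 \delta\,\chi_C(\bar x)+\sum_{i}\chi_C(\bar x+\bar e_i)=c
 \qquad\mbox{for all }\bar x\in\F_2^n .
\end{equation}
A $(c,c)$-set in $Q_n$ is called an \emph{$\{n;c\}$-code}. In other words, it is an
independent set such that every vertex outside it has exactly $c$ neighbors in it,
i.e., the first cell of an equitable partition with quotient matrix $[[0,n],[c,n-c]]$.
\end{definition}

We will use the function $\nu_\delta=\delta\chi_{\bar0}+\sum_i\chi_{\bar e_i}$ on $\F_2^n$.
With this notation, \eqref{eq:dc} reads $\nu_\delta(\bar x+C)=c$.

\section{Orthogonal arrays, equitable partitions, and necessary conditions}\label{s:known}

The following correspondence allows us to work with codes only.

\begin{proposition}[\cite{Potapov}; see also {\cite[Propositions~1 and~2]{Kro:OA13}}]
\label{p:equiv}
If $c=2(t+1)-n>0$, then the OA$(N,n,2,t)$ with equality in \eqref{eq:F} are exactly
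the $\{n;c\}$-codes.
\end{proposition}

\begin{proposition}[\cite{FDF:PerfCol,FDF:bound}]\label{p:nec}
If an $\{n;c\}$-code exists, then
\begin{itemize}
\item[\rm(i)] $(n+c)/\gcd(n,c)$ is a power of $2$;
\item[\rm(ii)] $n=c$ or $n\ge3c$.
\end{itemize}
\end{proposition}

Condition (i) holds because the size $2^nc/(n+c)$ of the code is an integer.
Condition (ii) is the bound $t\le 2n/3-1$, proved in \cite{FDF:bound} for arrays without
repeated words and with $N\notin\{0,2^{n-1},2^n\}$.

\section{A splitting lemma}\label{s:split}

The next lemma combines two known ideas. One is lifting a set from a Cayley graph covered
by the cube, see \cite{BKMTV,GorKro}. The other is the splitting construction of
\cite{FDF:PerfCol}, where a cell is partitioned into subcubes and each subcube gets its own
additional parity checks. We allow arbitrary cosets instead of subcubes and arbitrary edge
multiplicities, of which only the sums over cosets have to be divisible.

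\begin{lemma}\label{l:split}
Let $G$ be a finite vector space over $\F_2$, and let $X_p$, $p\in P$, be pairwise disjoint
cosets of subspaces $H_p$ of $G$. Let $1\le\delta\le c$ and $\lambda=2^j$, $j\ge0$.
Suppose that a function $\mu:G\to\Z_{\ge0}$ with $\mu(G)>\delta$ satisfies the following:
\begin{itemize}
\item[\rm(I)] $\sum_{p\in P}\mu(g+X_p)=\lambda c$ for all $g\in G$;
\item[\rm(II)] $\lambda$ divides $\mu(g+H_p)$ for all $g\in G$ and $p\in P$;
\item[\rm(III)] $\mu(0)\ge\delta$, and $\mu(H_p)\ge\lambda\delta$ for all $p\in P$.
\end{itemize}
Then there is a $(\delta,c)$-set in $Q_n$, where $n=\mu(G)-\delta$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_{n+\delta}$ be a list in which every $g\in G$ occurs $\mu(g)$ times and
whose last $\delta$ entries are $0$. For each $p$, choose
$\tau_{p,1},\ldots,\tau_{p,n+\delta}\in\F_2^j$ so that, for every coset $X$ of $H_p$, each
element of $\F_2^j$ occurs as $\tau_{p,i}$ for exactly $\mu(X)/\lambda$ of the indices $i$ with
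$g_i\in X$. This is possible by (II). By (III), we can also require $\tau_{p,i}=0$ for $i>n$.

For $\bar x\in\F_2^n$, put $\pi(\bar x)=\sum_{i\le n}x_ig_i$ and
$\tau_p(\bar x)=\sum_{i\le n}x_i\tau_{p,i}$. The sets
\[
 C_p=\{\bar x\in\F_2^n:\ \pi(\bar x)\in X_p,\ \tau_p(\bar x)=0\}
\]
are pairwise disjoint; let $C$ be their union. Put $\bar e_i=\bar0$ for $n<i\le n+\delta$.
For every $i\le n+\delta$, we have $\bar x+\bar e_i\in C_p$ if and only if
$g_i\in\pi(\bar x)+X_p$ and $\tau_{p,i}=\tau_p(\bar x)$. There are
$\mu(\pi(\bar x)+X_p)/\lambda$ such indices $i$. Summing over $p$ and using (I),
we get \eqref{eq:dc}.
\end{proof}

We need two results of Fon-Der-Flaass. Both follow quickly from the lemma, so we include
the proofs.

\begin{proposition}[\cite{FDF:PerfCol}]\label{p:scale}
If an $\{n;c\}$-code exists, then so does an $\{s(2^j(n+c)-c);\,sc\}$-code for all integers
$s\ge1$ and $j\ge0$.
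\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:split} to $G=\F_2^n$, $\mu=2^js\,\nu_c$, and $\lambda=2^j$, with the
codewords as one-element cosets and with $sc$ in the role of both $\delta$ and $c$.
\end{proof}

\begin{proposition}[\cite{FDF:PerfCol}]\label{p:FDF}
If $2^k>c\ge1$, then a $\{2^{k+c-1}-c;\,c\}$-code exists.
\end{proposition}

\begin{proof}
Lemma~\ref{l:split} with $G=\F_2^k$, $\mu\equiv1$, $\lambda=1$, and any $c$ points of $G$
gives a $(1,c)$-set in $Q_n$ with $n+1=2^k$.
Now let $C$ be a $(\delta,c)$-set in $Q_n$ with $\delta<c$. It induces a bipartite
$(c-\delta)$-regular graph, which has a perfect matching. Take the edges of the matching as the
cosets $X_p$, and put $\mu=2\nu_\delta$, $\lambda=2$. As $\mu(\bar0)=2\delta\ge\delta+1$ and
$\mu(H_p)=2(\delta+1)$, the lemma gives a $(\delta+1,c)$-set in $Q_{n'}$ with
$n'+\delta+1=2(n+\delta)$. After $c-1$ such steps, we have the required code.
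\end{proof}

\section{An OA$(5\cdot2^{22},27,2,15)$}\label{s:27}

\begin{theorem}\label{th:27}
There is a $\{27;5\}$-code, i.e., an orthogonal array OA$(5\cdot2^{22},27,2,15)$.
\end{theorem}

We construct the code in the group $G=\F_2^6\times\F_4^7$, where $\F_4=\{0,1,\w,\w^2\}$.
We start from a set $B\subset\F_2^6$ of density $5/8$ and keep one quarter of
$\{\bar x\}\times\F_4^7$ for every $\bar x\in B$.

\subsection{A partition of the $6$-cube}

In this section, the coordinates of $\F_2^6$ are indexed by $\Z_6$. The map
\[
 \rho(x_0,\ldots,x_5)=(x_5+1,x_0,\ldots,x_4)
\]
is an automorphism of $Q_6$ of order $12$, and
$\rho(\bar x+\bar e_k)=\rho(\bar x)+\bar e_{k+1}$. It has six orbits, represented by the words
$\bar a_0,\bar b_0,\bar c_0,\bar d_0,\bar u_0,\bar v_0$ in Table~\ref{t:2}.
For $i\in\Z_{12}$, we write $\bar a_i=\rho^i(\bar a_0)$, and similarly for the other letters.
The orbit of $\bar d_0$ has size $4$, so $\bar d_{i+4}=\bar d_i$; the other five have size $12$.

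\begin{table}[ht]
\[
\begin{array}{c|cccccc}
\bar x&\bar x+\bar e_0&\bar x+\bar e_1&\bar x+\bar e_2&\bar x+\bar e_3&\bar x+\bar e_4&\bar x+\bar e_5\\ \hline
\bar a_0=000000&\bar a_1&\bar u_0&\bar b_0&\bar v_0&\bar u_{10}&\bar a_{11}\\
\bar b_0=001000&\bar u_1&\bar v_3&\bar a_0&\bar d_0&\bar c_0&\bar v_{11}\\
\bar c_0=001010&\bar c_5&\bar c_7&\bar u_{10}&\bar v_8&\bar b_0&\bar u_8\\
\bar d_0=001100&\bar v_4&\bar b_4&\bar v_0&\bar b_0&\bar v_8&\bar b_8\\ \hline
\bar u_0=010000&\bar a_2&\bar a_0&\bar v_3&\bar c_4&\bar c_2&\bar b_{11}\\
\bar v_0=000100&\bar b_1&\bar c_4&\bar d_0&\bar a_0&\bar b_9&\bar u_9
\end{array}
\]
\caption{Representatives of the orbits of $\rho$ and their neighbors}
\label{t:2}
\end{table}

Let $B$ consist of the $40$ words $\bar a_i,\bar b_i,\bar c_i,\bar d_i$. By the table, a vertex
of $B$ has $3$ neighbors in $B$, and any other vertex has $5$. So, $B$ is a $(2,5)$-set.
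(Its complement is an OA$(24,6,2,3)$. Such an array goes back to \cite{Tarannikov} and also
underlies the OA$(1536,13,2,7)$.)

\subsection{Forty-eight labeled functions}

We write the words of $\F_4^7$ as $\xi=(\xi_0,\ldots,\xi_5\,|\,\xi_*)$ and put
\[
 Z(\xi)=\{k\in\Z_6:\xi_k=0\},\qquad
 T\xi=(\xi_5,\xi_0,\ldots,\xi_4\,|\,\w\xi_*).
\]
The map $T$ is linear, $T^6$ is the identity, and $Z(T\xi)=Z(\xi)+1$.
Let $\mathcal F$ consist of the following $48$ pairs $(h,\xi)$, where $h$ is a function on
$\F_2^6$, $\xi\in\F_4^7$ is its \emph{label}, and $i$ runs over $\Z_{12}$:
\[
\begin{array}{l|l|l}
h&\xi&\mbox{where}\\ \hline
A_i=(-1)^i(\chi_{\bar a_i}-\chi_{\bar a_{i+1}})&T^i\alpha&
 \alpha=(0,1,1,1,1,\w\,|\,1)\\
B_i=\chi_{\bar a_i}-\chi_{\bar b_i}+\chi_{\bar b_{i+4}}-\chi_{\bar c_{i+4}}&T^i\beta&
 \beta=(1,0,0,0,\w^2,\w\,|\,\w)\\
C_i=\chi_{\bar c_i}-\chi_{\bar c_{i+5}}&T^i\gamma&
 \gamma=(0,\w,\w^2,\w^2,\w^2,\w^2\,|\,\w)\\
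D_i=\chi_{\bar d_i}-\chi_{\bar b_i}&T^i\eta&
 \eta=(\w,\w,1,0,\w^2,\w\,|\,\w^2)
\end{array}
\]

\begin{lemma}\label{l:eig}
For every $(h,\xi)\in\mathcal F$, we have $\xi_*\ne0$ and
\[
 h(\bar x)+\sum_{k\in Z(\xi)}h(\bar x+\bar e_k)=0\qquad\mbox{for all }\bar x\in\F_2^6 .
\]
\end{lemma}

\begin{proof}
The first claim is clear. For the second, applying $\rho$ and $T$, we may assume $i=0$.
We have $Z(\alpha)=Z(\gamma)=\{0\}$ and $Z(\eta)=\{3\}$. Since $\bar a_1=\bar a_0+\bar e_0$,
$\bar c_5=\bar c_0+\bar e_0$, and $\bar d_0=\bar b_0+\bar e_3$, the identity holds for
$A_0$, $C_0$, and $D_0$. Finally, $Z(\beta)=\{1,2,3\}$, and
\[
 B_0=\chi_{000000}-\chi_{001000}+\chi_{011100}-\chi_{010100}
\]
changes sign under translation by $\bar e_2$ and under translation by $\bar e_1+\bar e_3$.
Hence $B_0(\bar x)+B_0(\bar x+\bar e_2)=0$ and $B_0(\bar x+\bar e_1)+B_0(\bar x+\bar e_3)=0$.
\end{proof}

\begin{lemma}\label{l:three}
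All functions from $\mathcal F$ vanish outside $B$. At each vertex of $B$, exactly three of them
are nonzero; their values are $\pm1$ with product $1$, and their labels sum to zero.
\end{lemma}

\begin{proof}
From the definition of $\mathcal F$, we read off the following data:
\[
\begin{array}{c|l|l|l}
\mbox{vertex}&\mbox{functions}&\mbox{values}&\mbox{sum of the labels}\\ \hline
\bar a_i&A_i,\ A_{i-1},\ B_i&(-1)^i,\ (-1)^i,\ 1&T^i(\alpha+T^{-1}\alpha+\beta)\\
\bar b_i&B_i,\ B_{i-4},\ D_i&-1,\ 1,\ -1&T^i(\beta+T^2\beta+\eta)\\
\bar c_i&C_i,\ C_{i-5},\ B_{i-4}&1,\ -1,\ -1&T^i(\gamma+T\gamma+T^2\beta)\\
\bar d_i&D_i,\ D_{i+4},\ D_{i+8}&1,\ 1,\ 1&T^i(\eta+T^4\eta+T^2\eta)
\end{array}
\]
The first three sums vanish because
\begin{align*}
 T^{-1}\alpha&=(1,1,1,1,\w,0\,|\,\w^2),\\
 T^2\beta&=(\w^2,\w,1,0,0,0\,|\,1),\\
 T\gamma&=(\w^2,0,\w,\w^2,\w^2,\w^2\,|\,\w^2).
\end{align*}
For the last one, $(1+T^2+T^4)\eta=(1+T^2+T^4)(1+T^2)\beta=(1+T^6)\beta=0$.
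\end{proof}

\subsection{Proof of Theorem~\ref{th:27}}

For $\xi,z\in\F_4^7$, put
$\psi_\xi(z)=(-1)^{\mathrm{Tr}(\xi_0z_0+\dots+\xi_5z_5+\xi_*z_*)}$, where
$\mathrm{Tr}(y)=y+y^2$. Define a function on $G=\F_2^6\times\F_4^7$ by
\[
 f(\bar x,z)=\frac14\Big(\chi_B(\bar x)+\sum_{(h,\xi)\in\mathcal F}h(\bar x)\psi_\xi(z)\Big).
\]
By Lemma~\ref{l:three}, $f(\bar x,z)=0$ if $\bar x\notin B$. If $\bar x\in B$, then
$f(\bar x,z)=(1+\sigma_1+\sigma_2+\sigma_3)/4$ with $\sigma_j=\pm1$ and
$\sigma_1\sigma_2\sigma_3=1$; this number is $0$ or $1$. So, $f=\chi_X$ for some $X\subseteq G$.

Let $\epsilon_0,\ldots,\epsilon_5,\epsilon_*$ be the standard basis of $\F_4^7$.
Let $\mu$ take the value $5$ at $0\in G$, the value $1$ at the $24+3$ elements
\[
 (\bar e_k,\,y\epsilon_k),\quad k\in\Z_6,\ y\in\F_4,\qquad\mbox{and}\qquad
 (\bar0,\,y\epsilon_*),\quad y\in\F_4\setminus\{0\},
\]
and the value $0$ elsewhere. For a function $F$ on $G$, put
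$(\mu*F)(g)=\sum_{g'\in G}\mu(g')F(g+g')$.

If $F(\bar x,z)=\chi_B(\bar x)$, then
\[
 (\mu*F)(\bar x,z)=(5+3)\chi_B(\bar x)+4\sum_{k\in\Z_6}\chi_B(\bar x+\bar e_k)=20,
\]
because $B$ is a $(2,5)$-set. Next, let $F(\bar x,z)=h(\bar x)\psi_\xi(z)$ with
$(h,\xi)\in\mathcal F$. The sum $\sum_{y\in\F_4}(-1)^{\mathrm{Tr}(\xi_ky)}$ is $4$ if $\xi_k=0$
and $0$ otherwise. Hence, by Lemma~\ref{l:eig},
\[
 (\mu*F)(\bar x,z)=\Big((5-1)h(\bar x)+4\sum_{k\in Z(\xi)}h(\bar x+\bar e_k)\Big)\psi_\xi(z)=0 .
\]
Therefore, $\mu(g+X)=(\mu*f)(g)=5$ for all $g\in G$. Since $\mu(G)=32$, Lemma~\ref{l:split} with
$\lambda=1$, $\delta=c=5$, and the points of $X$ as cosets gives a $\{27;5\}$-code. \qed

\begin{corollary}\label{c:small}
The conditions of Proposition~\ref{p:nec} are sufficient for the existence of an $\{n;c\}$-code
if $c/\gcd(n,c)\le5$, and also if $n\le48$ and $(n,c)\ne(25,7)$.
\end{corollary}

\begin{proof}
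By Proposition~\ref{p:scale}, it is enough to consider coprime $n$ and $c$. Then $n+c$ is a power
of $2$ and $c$ is odd. For $c=1,3,5$, the smallest admissible lengths are $1,13,27$. These codes
exist by Proposition~\ref{p:FDF} and Theorem~\ref{th:27}, and Proposition~\ref{p:scale} gives the
larger lengths. For $c\ge7$, an admissible pair is either $(25,7)$ or has $n+c\ge64$;
in the latter case, $n\ge49$.
\end{proof}

\section{Arrays whose length is polynomial in $c$}\label{s:main}

\begin{theorem}\label{th:main}
For every $\varepsilon>0$, there is a constant $K_\varepsilon$ with the following property.
Let $n$ and $c$ be positive integers, $n'=n/\gcd(n,c)$, and $c'=c/\gcd(n,c)$. If
\[
 n'\ge K_\varepsilon\,(c')^{8+\varepsilon}
\]
(in particular, if $n\ge K_\varepsilon c^{8+\varepsilon}$), then an $\{n;c\}$-code exists if and
only if $n'+c'$ is a power of $2$.
\end{theorem}

The proof of Proposition~\ref{p:FDF} removes the edges inside a set one matching at a time, and each
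matching doubles $n+\delta$. Here, we remove all of them in one application of
Lemma~\ref{l:split}. We take $O(c)$ lines in general position as the cosets. For any two of them,
there is a perturbation of $\mu$ that affects the sums over the translates of these two lines only,
and its two contributions to (I) cancel.

\subsection{The initial multigraph}\label{s:graph}

Fix an odd integer $L\ge3$ with $18/(L-2)\le\varepsilon$. By Proposition~\ref{p:FDF}, there is an
$\{n_0;L\}$-code $C_0$ for which $M_0=n_0+L$ is a power of $2$. Put $R=2^{n_0}/M_0$, and let
$\nu=\nu_L$ be the corresponding function on $\F_2^{n_0}$. These objects depend only on
$\varepsilon$.

In Sections~\ref{s:graph}--\ref{s:mu}, $c$ is an arbitrary integer with $c\ge LM_0$. As $L$ and $M_0$
are coprime, $c=k_1L+k_2M_0$ for some integers $k_1,k_2\ge0$. Let $(\bar x_p)_{p\in P}$ be the list
of words made of $k_1$ copies of $C_0$ and $k_2$ copies of $\F_2^{n_0}$. Then
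\begin{equation}\label{eq:base}
 \sum_{p\in P}\nu(\bar x+\bar x_p)=c\qquad\mbox{for all }\bar x\in\F_2^{n_0}.
\end{equation}
Summing over $\bar x$, we find $|P|=Rc$.

Let $\Gamma$ be the loopless multigraph on $P$ in which distinct $p$ and $r$ are joined by
$\nu(\bar x_p+\bar x_r)$ edges. Let $E$ be its edge set, parallel edges being distinct elements of $E$.
We write $e=pr$ to say that $e$ has ends $p$ and $r$. By \eqref{eq:base} with $\bar x=\bar x_p$, every
vertex of $\Gamma$ has degree $c-L>0$. In particular,
\begin{equation}\label{eq:E}
 |P|\le 2|E|\le Rc^2 .
\end{equation}

Next, we separate the pairs of vertices by a standard Sidon set. Take a field $\F_{2^m}$ with
$|P|\le2^m<2|P|$ and distinct elements $y_p\in\F_{2^m}$, $p\in P$. Put
\[
 U=\F_2^{n_0}\times\F_{2^m}\times\F_{2^m},\qquad u_p=(\bar x_p,\,y_p,\,y_p^3)\in U .
\]
For $p\ne r$, the sum $u_p+u_r$ is nonzero and determines the pair $\{p,r\}$. Indeed, $y_p+y_r\ne0$,
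and $y_py_r$ can be found from $y_p^3+y_r^3=(y_p+y_r)^3+y_py_r(y_p+y_r)$.
We regard $\nu$ as a function on $U$ that depends only on the first component.

\subsection{Lines and planes}

Let $q$ be the smallest power of $2$ such that
\begin{equation}\label{eq:q}
 q^{L-2}>(2|E|)^{L+1}.
\end{equation}
By \eqref{eq:E}, $q>|P|$, so we can choose distinct elements $\theta_p\in\F_q$, $p\in P$.
In $V=\F_q^3$, define a line for each $p\in P$ and a linear form for each edge $e=pr$:
\[
 \ell_p=\F_q\cdot(\theta_p^2,\theta_p,1),\qquad
 \varphi_e(v_0,v_1,v_2)=v_0+(\theta_p+\theta_r)v_1+\theta_p\theta_rv_2 .
\]
Since $\varphi_e(\theta^2,\theta,1)=(\theta+\theta_p)(\theta+\theta_r)$, the form $\varphi_e$ vanishes
on $\ell_s$ if and only if $s$ is an end of $e$.

\begin{lemma}\label{l:planes}
There are nonzero elements $d_e\in\F_q$, $e\in E$, such that every $v\in V$ satisfies at most $L$ of
the equations $\varphi_e(v)=d_e$.
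\end{lemma}

\begin{proof}
Choose the $d_e$ independently and uniformly from $\F_q\setminus\{0\}$. A given $v$ satisfies $L+1$
given equations with probability at most $(q-1)^{-(L+1)}\le(2/q)^{L+1}$. So, the choice fails with
probability at most $q^3(2|E|/q)^{L+1}$, which is less than $1$ by \eqref{eq:q}.
\end{proof}

Fix such elements and put
\[
 h_e(v)=[\varphi_e(v)=0]-[\varphi_e(v)=d_e].
\]
If $p$ is an end of $e$, then $\varphi_e$ is constant on every translate of $\ell_p$. Otherwise, it takes
each value exactly once there. Thus, for all $v\in V$,
\begin{equation}\label{eq:line}
 \sum_{v'\in v+\ell_p}h_e(v')=
 \begin{cases}
  q\,h_e(v)&\mbox{if $p$ is an end of $e$},\\
  0&\mbox{otherwise}.
 \end{cases}
\end{equation}

\subsection{The multiplicity function}\label{s:mu}

Let $G=U\times V$, considered as a vector space over $\F_2$. Put $H_p=\{0\}\times\ell_p$ and
$X_p=\{u_p\}\times\ell_p$. The cosets $X_p$ are pairwise disjoint because the $u_p$ are distinct. Define
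\begin{equation}\label{eq:mu}
 \mu(u,v)=\nu(u)+\sum_{e=pr\in E}\big([u=0]-[u=u_p+u_r]\big)\,h_e(v),
\end{equation}
where each edge is counted once.

\begin{lemma}\label{l:mu}
The function $\mu$ takes nonnegative integer values, $\mu(G)=M_02^{2m}q^3$, and conditions
{\rm(I)--(III)} of Lemma~\ref{l:split} hold with $\lambda=q$ and $\delta=c$.
\end{lemma}

\begin{proof}
The values are clearly integers. If $u=0$, then $\mu(u,v)=L+\sum_{e\in E}h_e(v)\ge0$ by
Lemma~\ref{l:planes}. If $u=u_p+u_r$ with $p\ne r$, then only the edges between $p$ and $r$ contribute
to \eqref{eq:mu}. There are exactly $\nu(u)$ of them, and $h_e\le1$; so, $\mu(u,v)\ge0$.
For all other $u$, we have $\mu(u,v)=\nu(u)\ge0$.
The term of each edge in \eqref{eq:mu} sums to zero over $u$. Hence $\mu(G)=\nu(U)|V|=M_02^{2m}q^3$.

By \eqref{eq:line}, for $g=(u,v)\in G$ and $p\in P$,
\begin{equation}\label{eq:marg}
 \frac1q\,\mu(g+H_p)=\nu(u)+\sum_{e=pr}\big([u=0]-[u=u_p+u_r]\big)\,h_e(v),
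\end{equation}
where the sum is now over the $c-L$ edges at $p$, and $r$ is the other end of $e$.
The right side is an integer, which proves (II).

As $h_e(0)=1$, formula \eqref{eq:marg} with $g=0$ gives $\mu(H_p)=q(L+c-L)=qc$. Moreover,
$\mu(0)=L+|E|\ge c$. This proves (III).

Finally, replacing $u$ by $u+u_p$ in \eqref{eq:marg}, we get
\[
 \frac1q\,\mu(g+X_p)=\nu(u+u_p)+\sum_{e=pr}\big([u=u_p]-[u=u_r]\big)\,h_e(v).
\]
Sum this over $p\in P$. Every edge appears twice, once for each end, and the two terms are opposite.
What remains is $\sum_p\nu(u+u_p)$, which equals $c$ by \eqref{eq:base}. This proves (I).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

For every $c\ge LM_0$, Lemmas~\ref{l:split} and~\ref{l:mu} give an $\{M(c)-c;\,c\}$-code, where
$M(c)=M_02^{2m}q^3$ is a power of $2$. We have $2^m<2Rc$ and, by \eqref{eq:E} and the choice of $q$,
$q\le2(Rc^2)^{(L+1)/(L-2)}$. Therefore,
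\[
 M(c)\le 32M_0R^2c^2\,(Rc^2)^{3(L+1)/(L-2)}=K'c^{\,8+18/(L-2)}\le K'c^{\,8+\varepsilon},
\]
where $K'$ depends only on $\varepsilon$. For each of the finitely many $c<LM_0$,
Proposition~\ref{p:FDF} gives an $\{M(c)-c;\,c\}$-code for some power $M(c)$ of $2$. So, we can choose
$K_\varepsilon$ such that $M(c)\le K_\varepsilon c^{8+\varepsilon}$ for all $c\ge1$.

Now let $n$ and $c$ be as in the theorem, and let $n'+c'$ be a power of $2$. Since $n'+c'\ge M(c')$,
we have $n'+c'=2^jM(c')$ for some $j\ge0$. Proposition~\ref{p:scale} with $s=\gcd(n,c)$, applied to the
$\{M(c')-c';\,c'\}$-code, gives an $\{n;c\}$-code. The converse is Proposition~\ref{p:nec}(i). \qed

\begin{corollary}\label{c:oa}
For every $\varepsilon>0$ and all sufficiently large $n$, the following holds. If
$0<2(t+1)-n\le n^{1/8-\varepsilon}$ and $N=2^n\big(1-\frac{n}{2(t+1)}\big)$ is an integer, then an
OA$(N,n,2,t)$ exists.
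\end{corollary}

\begin{proof}
Put $c=2(t+1)-n$. As $(8+\varepsilon)(1/8-\varepsilon)<1$, we have
$n\ge K_\varepsilon c^{8+\varepsilon}$ for large $n$. Since $N=2^nc/(n+c)$ is an integer,
$(n+c)/\gcd(n,c)$ divides $2^n$. It remains to apply Theorem~\ref{th:main} and
Proposition~\ref{p:equiv}.
\end{proof}

\begin{remark}
The words of an OA$(N,n,2,t)$ that end in $0$ form, after this symbol is deleted, an
OA$(N/2,n-1,2,t-1)$. If $t$ is odd and the first array attains \eqref{eq:F}, then the second one attains
the bound for even strength from \cite{BGS}. So, both theorems also give optimal arrays of even strength,
for example, an OA$(5\cdot2^{21},26,2,14)$. By \cite[Theorem~1]{Kro:OA13}, this array is a cell of an
equitable $3$-partition of $Q_{26}$.
\end{remark}

\section{Conclusions and open problems}\label{s:concl}

We have shown that the divisibility condition alone decides the existence of an $\{n;c\}$-code once $n$
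exceeds a fixed polynomial in $c$, and we have settled all cases with $c/\gcd(n,c)\le5$.

The statement that one would like to decide is whether the two conditions of Proposition~\ref{p:nec} are
always sufficient. We have neither proved nor disproved it. By Corollary~\ref{c:small}, the only undecided
case with $n\le48$ is OA$(7\cdot2^{20},25,2,15)$.

A weaker question is whether the threshold $c^{8+\varepsilon}$ can be replaced by a linear one. In our proof,
a factor $c^2$ is spent on giving different directions $u_p+u_r$ to different pairs of vertices, and a factor
$c^{6+\varepsilon}$ on keeping the planes of Lemma~\ref{l:planes} from overlapping too much.
We have no reason to think that either factor is necessary.

Finally, it would be interesting to know whether the code of Section~\ref{s:27} belongs to an infinite family
of similar codes, and how many inequivalent OA$(5\cdot2^{22},27,2,15)$ there are.

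\end{document}
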